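\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\ol}{\overline}
\newcommand{\rstr}{\restriction}
\DeclareMathOperator{\acc}{acc}

\begin{document}

\title[Diestel's problem for Grothendieck $C(K)$-spaces]{On Diestel's problem of characterizing Grothendieck $C(K)$-spaces}
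\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is an old problem to characterize internally Grothendieck Banach spaces, and in particular those compact spaces $K$ for which $C(K)$ is Grothendieck. We show that this cannot be done in terms of sequences. We construct compact spaces $K$ and $L$ such that $C(K)$ is Grothendieck, $C(L)$ is not, and $K$ and $L$ satisfy the same statements of infinitary logic about sequences of points, continuous functions, and measures of countable Maharam type. Under the Continuum Hypothesis the statements may also quantify over sequences of arbitrary open, closed, or Borel sets, so no topological characterization of this form is provable in ZFC. The same examples work for the Nikodym property. If transfinite sequences are admitted, then a characterization of the Grothendieck property by points and functions exists in the presence of a strongly compact cardinal, but not in the constructible universe. We also give a ZFC characterization which quantifies over families of open sets.
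\end{abstract}

\maketitle

\section{Introduction}

Recall that a Banach space $E$ is \textit{Grothendieck} when weak* and weak convergence coincide for sequences in $E^*$. A compact space $K$ has \textit{the Grothendieck property} when $C(K)$ is Grothendieck. A totally disconnected compact space has \textit{the Nikodym property} when each sequence of Radon measures on it which is bounded on every clopen set is bounded in norm.

The first problem in Diestel's paper \cite{Die73} asks for an internal characterization of Grothendieck spaces, that is, one which refers to the space itself and not to its dual or to operators. It is also Problem 1 in the survey \cite{GK21}. Its counterpart for $C(K)$-spaces asks for a topological description of the compact spaces with the Grothendieck property (see \cite[Section 3]{Die73} and \cite[Section 1]{KSZ23}).

Many sufficient conditions are known. It is enough that $K$ is basically disconnected (\cite{Gro53}, \cite{And61}), or an F-space (\cite{See68}), or the Stone space of an algebra with the subsequential completeness or interpolation property (\cite{Hay81}, \cite{Fre84}); see also \cite{Sch82}. The classical necessary condition is the absence of non-trivial convergent sequences. K\k{a}kol, Sobota, and Zdomskyy \cite{KSZ23} studied a stronger one, \textit{the $\ell_1$-Grothendieck property}, which they proved to be equivalent to the absence of normalized weak* null sequences of finitely supported measures. They showed that it is not sufficient, even for separable spaces. Their example builds on a construction of Plebanek \cite{Ple05}, who had shown that it is also not enough that all separable closed subspaces have the Grothendieck property.

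These examples refute one candidate for a characterization at a time. The candidates have, however, a common form: each says that for every sequence of points, sets, or functions there is another such sequence for which something happens. Our aim is to refute all conditions of this form at once. Since Diestel's question is informal, we first fix a language in which to write them.

\begin{definition}\label{def:sentence}
Let $\kappa$ be an infinite cardinal. The \textit{objects} of a compact space $K$ are of four sorts: points $x\in K$, functions $f\in C(K)$, Radon measures $\nu$ on $K$ of countable Maharam type, and sets $A\sub K$ with the Baire property. The \textit{atomic formulas} are
\[f(x)<r,\qquad \nu(f)<r,\qquad x\in A,\]
where $r$ is a real constant and the other letters are variables of the respective sorts. \textit{$\kappa$-formulas} are built from these by negations, by conjunctions and disjunctions of arbitrary sets of formulas, and by quantifiers $\exists$ and $\forall$, each of which may bind up to $\kappa$ variables at once. A \textit{$\kappa$-sentence} is a $\kappa$-formula without free variables. It is \textit{basic} if it contains no variables for sets.
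\end{definition}

In logical terms, these are the sentences of $\mathcal{L}_{\infty,\kappa^+}$. As conjunctions and disjunctions are unrestricted, an $\omega$-formula can express any relation whatsoever between countably many values $f_i(x_j)$ and $\nu_k(f_i)$, and can simulate quantifiers over reals, subsets of $\omega$, or filters on $\omega$. Hence basic $\omega$-sentences can speak about the operations and the norm of $C(K)$, zero sets, clopen sets, and closures of countable sets. All the conditions listed above are basic $\omega$-sentences. For instance, an infinite compact space fails the $\ell_1$-Grothendieck property if and only if it satisfies
\[\exists\langle x_i\colon i\in\omega\rangle\ \Big(\bigwedge_{i\neq j}x_i\neq x_j\ \wedge\ \bigvee_{t}\ \forall f\ \lim_{n\to\infty}\sum_it_{n,i}f(x_i)=0\Big),\]
where $t$ runs over the real matrices whose rows are finitely supported and of $\ell_1$-norm $1$. With variables for sets one can moreover quantify over sequences of arbitrary open, closed, or Borel sets, and over all closed subspaces.

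Our first result needs no additional axioms in the countable case. Below, $\square(\lambda)$ is Todor\v{c}evi\'c's square principle.

\begin{restatable*}{theorem}{thmbasic}\label{theorem:basic}
There exist totally disconnected compact spaces $K$ and $L$ satisfying the same basic $\omega$-sentences and such that $K$ has both the Grothendieck property and the Nikodym property, while $L$ has neither. If $\kappa$ is infinite and $\square(\lambda)$ holds for a regular cardinal $\lambda>\kappa$, then $K$ and $L$ can be chosen to satisfy the same basic $\kappa$-sentences.
\end{restatable*}

Thus, every sufficient condition for the Grothendieck property which is a basic $\omega$-sentence fails in $K$, and every necessary condition of this form holds in $L$. The second result covers the full language.

\begin{restatable*}{theorem}{thmborel}\label{theorem:borel}
Assume the Continuum Hypothesis. There exist totally disconnected compact spaces $K$ and $L$ of weight $\omega_1$ satisfying the same $\omega$-sentences and such that $K$ has both the Grothendieck property and the Nikodym property, while $L$ has neither.
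\end{restatable*}

Consequently, if ZFC is consistent, then \textit{it proves no characterization of the Grothendieck property, or of the Nikodym property, in terms of sequences of points, Borel sets, and continuous functions}.

Theorem \ref{theorem:basic} also applies to Diestel's problem for general Banach spaces. Define \textit{linear $\kappa$-sentences} as in Definition \ref{def:sentence}, but with variables ranging over a Banach space and with the atomic formulas $\|t_1x_1+\ldots+t_kx_k\|<r$. Every separably determined property, e.g. reflexivity or the Schur property, is given by a linear $\omega$-sentence. A linear $\kappa$-sentence about $C(K)$ translates into a basic $\kappa$-sentence about $K$, so we get the following.

\begin{restatable*}{corollary}{corbanach}\label{cor:banach}
There exist a Grothendieck Banach space and a non-Grothendieck Banach space which satisfy the same linear $\omega$-sentences.
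\end{restatable*}

For transfinite sequences the answer depends on large cardinals.

\begin{restatable*}{theorem}{thmindependence}\label{theorem:independence}
The following two statements are false if $V=L$, and true if there is a strongly compact cardinal:
\begin{enumerate}
\item for some $\kappa$, Grothendieck Banach spaces are characterized by a linear $\kappa$-sentence;
\item for some $\kappa$, compact spaces with the Grothendieck property are characterized by a basic $\kappa$-sentence.
\end{enumerate}
\end{restatable*}

Some restriction on the language is unavoidable. In Theorem \ref{theorem:kelley} we characterize the Grothendieck property in ZFC by a condition modelled on Kelley's intersection numbers \cite{Kel59}. It mentions no measures, but it quantifies over families of open sets, which Definition \ref{def:sentence} does not allow.

In both constructions $L$ is obtained by collapsing a closed subset of an extremely disconnected space, as in \cite{Ple05} and \cite[Section 5]{KSZ23}. The space $K$ is a twisted copy of $L$: the two are matched by maps which cohere modulo finite errors, but cannot be glued together so as to carry measures from $L$ to $K$. Infinitary equivalence has long been used in a similar spirit for almost free groups and Boolean algebras (see \cite{EM02}, \cite{FKT92}). We know of no earlier undefinability theorem for the Grothendieck property. The main difficulty here is to match not only clopen sets, but also points and Borel sets.

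\section{Preliminaries and notation}\label{section:notation}

Banach spaces are real and compact spaces are Hausdorff. \textit{Almost all} means all but finitely many. A \textit{measure} on a compact space is a finite signed Radon measure. It has \textit{countable Maharam type} if $L_1(|\nu|)$ is separable, where $|\nu|$ is its variation. Elements of a Boolean algebra are identified with clopen subsets of its Stone space, and bounded finitely additive measures on the algebra with measures on that space.

Extremely disconnected compact spaces have the Grothendieck property \cite{Gro53} and the Nikodym property \cite{And61}. By the Dieudonn\'e--Grothendieck theorem \cite[Chapter VII]{Die84}, a bounded set $H$ of measures is relatively weakly compact if and only if $\sup_{\nu\in H}|\nu|(V_k)\to0$ for each sequence of pairwise disjoint open sets $V_k$.

For an uncountable set $\Gamma$, let $m$ be the product Lebesgue measure on $[0,1]^\Gamma$ and $\M$ its measure algebra. For $S\sub\Gamma$, the complete subalgebra of elements depending only on the coordinates in $S$ is denoted by $\M(S)$. For $\xi\in\Gamma$, let $e_\xi\in\M$ be the class of $\{t\colon t_\xi\le1/2\}$. We use the following standard facts (see \cite{FreMT}).
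\begin{itemize}
\item Each element of $\M$ or of $L_1(m)$ depends on countably many coordinates.
\item No non-zero principal ideal of $\M$ is separable in the measure metric.
\item In the Stone space of $\M$, the $m$-null sets, the meager sets, and the nowhere dense sets are the same. Every set with the Baire property differs from a clopen set by such a set.
\end{itemize}

\begin{lemma}\label{lemma:support}
The support of a measure $\nu$ of countable Maharam type has density at most $\frakc$.
\end{lemma}
\begin{proof}
The measure algebra of $|\nu|$ has at most $\frakc$ elements. For each non-zero one, pick a point in the support of the restriction of $|\nu|$ to it. If $V$ is open and $|\nu|(V)>0$, then one of these points lies in $\ol{V}$. So they are dense in the support of $\nu$.
\end{proof}

A \textit{partial isomorphism} from $L$ to $K$ is a map from a set of objects of $L$ to objects of $K$ which preserves sorts and the truth values of atomic formulas. We need the easy half of the back-and-forth criterion, which goes back to Karp \cite{Kar65}.

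\begin{lemma}\label{lemma:karp}
Let $\mathcal{F}$ be a non-empty family of partial isomorphisms from $L$ to $K$. Assume that, given $\pi\in\mathcal{F}$, at most $\kappa$ objects of $L$, and at most $\kappa$ objects of $K$, there is an extension $\pi'\in\mathcal{F}$ of $\pi$ having the former in its domain and the latter in its range. Then $K$ and $L$ satisfy the same $\kappa$-sentences. If the assumption holds for objects other than sets, then they satisfy the same basic $\kappa$-sentences.
\end{lemma}
\begin{proof}
By induction on a formula, every $\pi\in\mathcal{F}$ preserves its truth value under each assignment of its free variables in the domain of $\pi$. For a quantifier, extend $\pi$ so that the witnesses belong to the domain or to the range.
\end{proof}

\section{Compact spaces associated with ideals}\label{section:ideals}

Fix $\Gamma$ and $\M$ as above. Let $\B=\M^\omega$ and let $X$ be the Stone space of $\B$; it is extremely disconnected. The coordinates of $b\in\B$ are denoted by $b_n$. Let $Z_n\in\B$ be equal to $1$ at $n$ and to $0$ elsewhere. As a clopen subset of $X$, it is a copy of the Stone space of $\M$. Put
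\[Z=\bigcup_{n\in\omega}Z_n,\qquad Y=X\sm Z,\qquad S^*=S\cap Y\quad\text{for }S\sub X.\]
The set $Z$ is open and dense. For $b,c\in\B$ we have $b^*\sub c^*$ if and only if $b_n\le c_n$ for almost all $n$. For a finitely additive probability $\mu$ on $\M$, let $\mu_n$ be its copy on $Z_n$, so that $\mu_n(b)=\mu(b_n)$.

\begin{definition}
A proper ideal $I$ of $\B$ is \textit{admissible} if it contains every $Z_n$ and for any $d^0,d^1,\ldots\in I$ there is $d\in I$ with $(d^k)^*\sub d^*$ for all $k$. We then put $U_I=\bigcup I\sub X$, and denote by $K_I=U_I\cup\{\infty\}$ the one-point compactification of $U_I$.
\end{definition}

Equivalently, $K_I$ is obtained from $X$ by collapsing $X\sm U_I$ to a point. We identify $C(K_I)$ with the space of those $f\in C(X)$ which are constant on $X\sm U_I$. The space $K_I$ is totally disconnected, and its clopen sets are the members of $I$ and their complements.

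The two lemmas of this section are variations on arguments from \cite{Ple05} and \cite[Section 5]{KSZ23}; for related results on ideals on $\omega$, see \cite{MS24} and \cite{SZ25}.

\begin{lemma}\label{lemma:negative}
Let $\mu$ be a finitely additive probability on $\M$. The ideal
\[I_\mu=\big\{d\in\B\colon\ \lim_{n\to\infty}(n+1)\mu(d_n)=0\big\}\]
is admissible, and $K_{I_\mu}$ has neither the Grothendieck property nor the Nikodym property.
\end{lemma}
\begin{proof}
Let $d^0,d^1,\ldots\in I_\mu$; we may assume that they increase. Choose $n_0<n_1<\ldots$ with $(n+1)\mu(d^k_n)<1/(k+1)$ for $n\ge n_k$. Putting $d_n=d^k_n$ for $n_k\le n<n_{k+1}$, and $d_n=0$ for $n<n_0$, we obtain the required $d\in I_\mu$.

Let $\nu_n=\mu_n-\delta_\infty$. Then $\|\nu_n\|=2$ and $(n+1)\nu_n(A)\to0$ for every clopen $A\sub K_{I_\mu}$, so the Nikodym property fails. The sequence $\langle\nu_n\rangle$ is weak* null, but it is not weakly null, as $\nu_n(\{\infty\})=-1$.
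\end{proof}

\begin{lemma}\label{lemma:positive}
Let $J$ be an admissible ideal with the following property:
\begin{itemize}
\item[$(\star)$] whenever $\sigma_n$ is a non-negative measure on $Z_n$ for each $n$, there is $d\in J$ such that $\sigma_n(d)\ge\|\sigma_n\|/2$ for all $n$.
\end{itemize}
Then $K_J$ has the Grothendieck property and the Nikodym property.
\end{lemma}
\begin{proof}
We first show that there is no sequence of probability measures $\rho_k$ concentrated on $U_J$ with $\rho_k(d)\to0$ for all $d\in J$. Suppose there is one. By regularity, all $\rho_k$ are concentrated on the union of countably many members of $J$. By admissibility, they are concentrated on $Z\cup c$ for a single $c\in J$. Hence $\rho_k(Z)\to1$, whereas $\rho_k(Z_n)\to0$ for each $n$. Passing to a subsequence, we find pairwise disjoint finite sets $Q_k\sub\omega$ with $\rho_k\big(\bigcup_{n\in Q_k}Z_n\big)>1/2$. Apply $(\star)$ to $\sigma_n=\rho_k\rstr Z_n$ for $n\in Q_k$, with $\sigma_n=0$ for the other $n$. We get $d\in J$ with $\rho_k(d)>1/4$ for all $k$, a contradiction.

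Suppose that $\langle\nu_k\rangle$ is a weak* null sequence of measures on $K_J$ which is not weakly null. It is not relatively weakly compact, so after passing to a subsequence there are $\eps>0$ and pairwise disjoint open sets $V_k$ with $|\nu_k|(V_k)>\eps$. We may assume that no $V_k$ contains $\infty$. Each $d\in J$ is clopen in $K_J$ and extremely disconnected, so $\langle\nu_k\rstr d\rangle$ is weakly null and $|\nu_k|(V_k\cap d)\to0$. The normalizations of the measures $|\nu_k|\rstr V_k$ contradict the first paragraph.

Finally, suppose that $\langle\nu_k\rangle$ is bounded on every clopen set and $\|\nu_k\|\to\infty$. Since $\nu_k(K_J)$ is bounded, $|\nu_k|(U_J)\to\infty$. Each $d\in J$ has the Nikodym property, so $\sup_k|\nu_k|(d)<\infty$. Now the normalizations of the measures $|\nu_k|\rstr U_J$ contradict the first paragraph.
\end{proof}

\section{Coherent systems of automorphisms}\label{section:coherent}

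A sequence $h=\langle h_n\rangle$ of automorphisms of $\M$ acts on $\B$ coordinatewise. We use the same letter for the homeomorphism of $X$ which maps each clopen set $b$ onto $h(b)$. It preserves $Y$ and every $Z_n$.

\begin{definition}\label{def:coherent}
Let $\lambda$ be a regular uncountable cardinal. A \textit{coherent system} of length $\lambda$ consists of an increasing chain $\langle\M_\alpha\colon\alpha<\lambda\rangle$ of complete subalgebras with union $\M$ and of sequences $h^\alpha=\langle h^\alpha_n\rangle$ of automorphisms of $\M$ such that, for $\alpha\le\beta<\lambda$:
\begin{itemize}
\item $h^\alpha_n[\M_\beta]=\M_\beta$ for all $n$;
\item $h^\beta_n$ and $h^\alpha_n$ coincide on $\M_\alpha$ for almost all $n$.
\end{itemize}
\end{definition}

For the rest of this section fix a coherent system and an admissible ideal $I$. Put $\B_\alpha=\M_\alpha^\omega$, and let $C_\alpha$ be the closed linear span in $C(X)$ of the characteristic functions of members of $\B_\alpha$. As $\lambda$ has uncountable cofinality, $\B=\bigcup_\alpha\B_\alpha$ and $C(X)=\bigcup_\alpha C_\alpha$.

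By coherence, the rule $b^*\mapsto h^\alpha(b)^*$, for $b\in\B_\alpha$, is a well-defined automorphism of the algebra of clopen subsets of $Y$. So there is a homeomorphism $\Phi$ of $Y$ with
\[\Phi[b^*]=h^\alpha(b)^*\qquad(\alpha<\lambda,\ b\in\B_\alpha).\]
Call $(d,d')$ a \textit{matching pair} if $d\in I$, $d'\in\B$, and $\Phi[d^*]=(d')^*$. The \textit{twisted ideal} $J$ consists of the second terms of matching pairs. It is admissible, $\Phi[U_I^*]=U_J^*$, and $h^\alpha(d)\in J$ for $d\in I\cap\B_\alpha$. We put
\[L=K_I,\qquad K=K_J.\]
Our partial isomorphisms will be induced by discontinuous bijections from $L$ onto $K$.

\begin{definition}
A \textit{position} is a triple $p=(\alpha,c,h)$, where $\alpha<\lambda$, $c\in I\cap\B_\alpha$, and $h$ is a sequence of automorphisms of $\M$ such that:
\begin{itemize}
\item $h_n[\M_\beta]=\M_\beta$ for all $n$ and all $\beta\ge\alpha$;
\item for almost all $n$, we have $h_n(a)=h^\alpha_n(a)$ for every $a\in\M_\alpha$ disjoint from $c_n$.
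\end{itemize}
A position $p'=(\beta,c',h')$ \textit{extends} $p$ if $\beta\ge\alpha$, $c'\supseteq c$, and $h'(b)=h(b)$ whenever $b\in\B_\alpha$ or $b$ is a clopen subset of $c$.
\end{definition}

For example, $(0,\emptyset,h^0)$ is a position. For a position $p=(\alpha,c,h)$ we have
\begin{equation}\label{eq:position}
h(b\sm c)^*=\Phi[(b\sm c)^*]\quad\text{for }b\in\B_\alpha,\qquad\text{and hence}\qquad h(c)^*=\Phi[c^*].
\end{equation}
In particular $h(c)\in J$, and the formula
\[\psi_p(x)=\begin{cases}h(x)&\text{if }x\in Z\cup c,\\ \Phi(x)&\text{if }x\in Y\sm c\end{cases}\]
defines a bijection of $X$ which maps $U_I$ onto $U_J$. Sending $\infty$ to $\infty$, we obtain a bijection $L\to K$, also denoted by $\psi_p$.

\begin{lemma}\label{lemma:transport}
Let $p=(\alpha,c,h)$ be a position.
\begin{enumerate}
\item Taking images under $\psi_p$ maps the points, the measures of countable Maharam type, and the sets with the Baire property of $L$ bijectively onto those of $K$.
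\item The map $f\mapsto f\circ\psi_p^{-1}$ takes $C_\alpha\cap C(L)$ onto $C_\alpha\cap C(K)$.
\item Together, the maps in (1) and (2) form a partial isomorphism $\pi_p$.
\item If $p'=(\beta,c',h')$ extends $p$, then $\psi_{p'}=\psi_p$ on $c\cup(Y\sm c')$, and $\pi_{p'}=\pi_p$ on $C_\alpha\cap C(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\psi_p$ takes each of the Borel sets $Z\cup c$, $U_I^*\sm c$, and $\{\infty\}$ homeomorphically onto a Borel subset of $K$. So it and its inverse preserve Borel sets, Radon measures, and Maharam types. It also restricts to a homeomorphism of $Z$, which is open and dense in both spaces, so it and its inverse preserve the Baire property. This proves (1).

By \eqref{eq:position}, $\psi_p[b]=h(b)$ for $b\in\B_\alpha$. Thus $f\circ\psi_p^{-1}=f\circ h^{-1}$ on $X$ for $f\in C_\alpha$, and this operation maps $C_\alpha$ onto itself. Since $\psi_p[X\sm U_I]=X\sm U_J$, we get (2). Item (3) holds because all the objects are moved by one Borel isomorphism. Item (4) follows from the definitions and the formula for $f\circ\psi_p^{-1}$.
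\end{proof}

\begin{lemma}\label{lemma:extension}
Let $p=(\alpha,c,h)$ be a position, $(d,d')$ a matching pair, and $\beta\ge\alpha$ such that $d\in\B_\beta$. Then $p$ has an extension $p'=(\beta,c',h')$ such that
\[d\sub c',\qquad d'\sub h'(c'),\qquad (c')^*=c^*\cup d^*,\qquad h'=h^\beta\ \text{ on }Y\sm c.\]
\end{lemma}
\begin{proof}
For almost all $n$, the automorphisms $h_n$ and $h^\beta_n$ coincide on the elements of $\M_\alpha$ disjoint from $c_n$. For such $n$ they coincide on $\neg c_n$, hence on $c_n$, so
\[h'_n(a)=h_n(a\wedge c_n)\vee h^\beta_n(a\wedge\neg c_n)\]
defines an automorphism of $\M$. For the remaining $n$ put $h'_n=h_n$. Each $h'_n$ maps $\M_\gamma$ onto itself for $\gamma\ge\beta$, and coincides with $h_n$ on $\M_\alpha$ and below $c_n$. For almost all $n$ it coincides with $h^\beta_n$ below $\neg c_n$. Therefore $h'=h^\beta$ on $Y\sm c$, and $(\beta,c',h')$ is a position extending $p$ for every $c'\in I\cap\B_\beta$ containing $c$.

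By \eqref{eq:position}, $h'(c\cup d)^*=\Phi[(c\cup d)^*]\supseteq(d')^*$. So $d'\sm h'(c\cup d)$ is covered by finitely many sets $Z_n$. Let $c'$ be the union of $c\cup d$ and these sets.
\end{proof}

\section{Conditions on points, functions, and measures}\label{section:basic}

\subsection{Coherent matrices}

The coherent system in this section comes from the following object, which is a form of Laver's ascent paths (see \cite{LL18}).

\begin{definition}
A \textit{non-trivial coherent matrix} on a regular uncountable cardinal $\lambda$ is a family $\langle F^\alpha_n\colon\alpha<\lambda,\ n\in\omega\rangle$ such that:
\begin{enumerate}[label=(F\arabic*)]
\item $\alpha\in F^\alpha_n\sub\alpha+1$;
\item if $\alpha<\beta$, then $F^\beta_n\cap(\alpha+1)=F^\alpha_n$ for almost all $n$;
\item for every $n$ and $T\sub\lambda$, the set $\{\alpha\colon T\cap(\alpha+1)=F^\alpha_n\}$ is bounded in $\lambda$.
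\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma:matrix}
Such a matrix exists if $\lambda=\omega_1$ or if $\square(\lambda)$ holds.
\end{lemma}
\begin{proof}
For $\lambda=\omega_1$ we use the usual recursion, with all the sets finite. Put $F^0_n=\{0\}$ and $F^{\alpha+1}_n=F^\alpha_n\cup\{\alpha+1\}$. For limit $\delta$, take an increasing cofinal sequence $\langle\alpha_k\rangle$ in $\delta$ and $0=n_0<n_1<\ldots$ such that $F^{\alpha_k}_n\cap(\alpha_j+1)=F^{\alpha_j}_n$ for $j<k$ and $n\ge n_k$. Put $F^\delta_n=F^{\alpha_k}_n\cup\{\delta\}$ for $n_k\le n<n_{k+1}$. Then (F1) and (F2) hold. A set $T$ violating (F3) would be an uncountable subset of $\omega_1$ with all proper initial segments finite, which is impossible.

Assume $\square(\lambda)$. For $C\sub\lambda$, let $\acc(C)$ be the set of accumulation points of $C$ below $\sup C$. Lambie-Hanson and L\"ucke \cite[Theorem 3.4]{LL18} proved that there are numbers $i(\alpha)\in\omega$ and closed unbounded sets $C_{\alpha,n}\sub\alpha$, for limit $\alpha<\lambda$ and $n\ge i(\alpha)$, which increase with $n$ and satisfy:
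\begin{itemize}
\item if $\alpha\in\acc(C_{\beta,n})$, then $i(\alpha)\le n$ and $C_{\alpha,n}=C_{\beta,n}\cap\alpha$;
\item if $\alpha<\beta$ are limit, then $\alpha\in\acc(C_{\beta,n})$ for some $n$;
\item each of the sets $\{\alpha\colon i(\alpha)=n\}$ is stationary.
\end{itemize}
We define the matrix on the set of limit ordinals below $\lambda$, which has order type $\lambda$. Let $F^\alpha_n=\{\alpha\}\cup\acc(C_{\alpha,n})$ for $n\ge i(\alpha)$, and $F^\alpha_n=\{\alpha\}$ otherwise. Then (F1) and (F2) hold. Suppose that $T\cap(\alpha+1)=F^\alpha_n$ for all $\alpha$ in an unbounded set $S$. For $\alpha<\beta$ in $S$ we have $\alpha\in F^\beta_n$, so $n\ge i(\beta)$ and $\alpha\in C_{\beta,n}$. Hence every $\gamma\in\acc(S)$ belongs to some $\acc(C_{\beta,n})$, and so $i(\gamma)\le n$. This contradicts the stationarity of $\{\gamma\colon i(\gamma)=n+1\}$.
\end{proof}

\subsection{The construction}

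We now prove the first main result.

\thmbasic
\begin{proof}
By Lemma \ref{lemma:matrix}, it is enough to prove the assertion for $\kappa$, given a non-trivial coherent matrix $\langle F^\alpha_n\rangle$ on a regular cardinal $\lambda>\kappa$. Put $\theta=\max(\kappa,\frakc)$ and $\tau=2^{2^\theta}$. Take a set $\Theta$ disjoint from $\lambda$ with $|\Theta|>2^\tau$, and let $\Gamma=\lambda\cup\Theta$.

Put $\M_\alpha=\M((\alpha+1)\cup\Theta)$. Let $h^\alpha_n$ be induced by the map of $[0,1]^\Gamma$ which replaces $t_\xi$ with $1-t_\xi$ for all $\xi\in F^\alpha_n$. By (F1) and (F2), this is a coherent system.

Let $\mu$ be a pointwise cluster point of the net of conditional probabilities $m\big(\cdot\mid\bigwedge_{\xi\in S}\neg e_\xi\big)$, where $S$ runs over finite subsets of $\lambda$. Then $\mu$ is a finitely additive probability on $\M$, $\mu(e_\xi)=0$ for $\xi<\lambda$, and $\mu=m$ on $\M(\Theta)$. Put $I=I_\mu$, and let $\Phi$, $J$, $L$, $K$ be as in Section \ref{section:coherent}. By Lemma \ref{lemma:negative}, $L$ has neither of the two properties.

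\medskip
\textit{Step 1: $K$ has both properties.} We verify $(\star)$. Regard the given measures $\sigma_n$ as finitely additive measures on $\M$, and put
\[T_n=\{\xi<\lambda\colon\ \sigma_n(e_\xi)\ge\sigma_n(\neg e_\xi)\}.\]
By (F3), there is $\alpha<\lambda$ such that $T_n\cap(\alpha+1)\neq F^\alpha_n$ for all $n$. Choose $\xi_n$ in the symmetric difference of these two sets. The sequence $d=\langle e_{\xi_n}\rangle$ belongs to $I\cap\B_\alpha$, so $h^\alpha(d)\in J$. If $\xi_n\in F^\alpha_n$, then $h^\alpha(d)_n=\neg e_{\xi_n}$ and $\xi_n\notin T_n$. Otherwise $h^\alpha(d)_n=e_{\xi_n}$ and $\xi_n\in T_n$. In both cases $\sigma_n(h^\alpha(d))\ge\|\sigma_n\|/2$.

\medskip
\textit{Step 2: closures of small subsets of $Z$.} Let $W$ be the union of the closures in $X$ of all sets $Q\sub Z$ with $|Q|\le\tau$. We claim that $W\sub U_I\cap U_J$. Fix such a set $Q$. The constant sequences with values $e_\xi$, for $\xi\in\Theta$, are clopen subsets of $X$, and they have at most $2^\tau$ traces on $Q$. So there are distinct $\xi_0,\xi_1,\ldots\in\Theta$ giving the same trace. Define $d\in\B$ by
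\[d_n=\bigwedge_{i\le n}e_{\xi_i}\ \vee\ \bigwedge_{i\le n}\neg e_{\xi_i}.\]
Then $Q\sub d$ and $\mu(d_n)=2^{-n}$, so $d\in I$. Moreover $d\in\B_0$ and $h^0(d)=d$, so $d\in J$. The claim follows.

Put $V=W\cup\Phi^{-1}[W^*]$ and $V'=W\cup\Phi[W^*]$. Then
\[Z\sub V\sub U_I,\qquad Z\sub V'\sub U_J,\qquad \Phi[V^*]=(V')^*.\]
The set $W$ contains the closure of each of its subsets of size at most $\tau$, and hence the same is true of $V$ and $V'$.

\medskip
\textit{Step 3: the partial isomorphisms.} A \textit{state} is a pair $(p,R)$, where $p=(\alpha,c,h)$ is a position and $R\sub Y$ is a closed set disjoint from $c\cup V$. States exist, since $R$ may be empty. Put
\[D=\big((c\cup R)\cap U_I\big)\cup\{\infty\},\qquad D'=\psi_p[D]=\big((h(c)\cup\Phi[R])\cap U_J\big)\cup\{\infty\}.\]
Let $\pi_{p,R}$ be the restriction of $\pi_p$ to the functions in $C_\alpha\cap C(L)$, the points of $D$, and the measures of countable Maharam type concentrated on $D$. Its range has the same description with $K$ and $D'$ in place of $L$ and $D$. We check the assumption of Lemma \ref{lemma:karp} for these maps.

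Fix a state $(p,R)$ and at most $\kappa$ points, functions, and measures of each of the two spaces. By Lemma \ref{lemma:support}, there is a closed set $P\sub X$ of density at most $\theta$ such that $(P\cap U_I)\cup\{\infty\}$ contains the given points of $L$ and carries the given measures on $L$. Choose $P'$ in the same way for $K$. Both sets have cardinality at most $\tau$, so
\[H=\ol{P\cap V}\sub V,\qquad H'=\ol{P'\cap V'}\sub V'.\]
The compact set $H\cup\Phi^{-1}[(H')^*]$ is contained in $V$, hence in $U_I\sm R$. Therefore it is covered by some $d\in I$ disjoint from $R$. Choose $d'$ so that $(d,d')$ is a matching pair. As $H'\sm d'$ is a compact subset of $Z$, we may add finitely many sets $Z_n$ to $d'$ and assume that $H'\sub d'$.

Since $\kappa<\lambda$ and $\lambda$ is regular, there is $\beta\ge\alpha$ such that $d\in\B_\beta$ and all the given functions belong to $C_\beta$. Let $p'=(\beta,c',h')$ be given by Lemma \ref{lemma:extension}. The closed sets $P\sm c'$ and $P'\sm h'(c')$ are disjoint from $V$ and $V'$, respectively, so they are contained in $Y$. Put
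\[R'=R\cup(P\sm c')\cup\Phi^{-1}[P'\sm h'(c')].\]
This closed set is disjoint from $V$. It is disjoint from $c'$, too, because $(c')^*=c^*\cup d^*$ and $h'(c')^*=\Phi[(c')^*]$. So $(p',R')$ is a state. By Lemma \ref{lemma:transport}(4), $\pi_{p',R'}$ extends $\pi_{p,R}$. Finally, $P\sub c'\cup R'$ and $P'\sub h'(c')\cup\Phi[R']$, so the given objects belong to its domain and its range, respectively.
\end{proof}

The spaces $C(K)$ and $C(L)$ obtained for $\kappa=\omega$ yield the following.

\corbanach

\begin{remark}
The spaces in Theorem \ref{theorem:basic} cannot be separable. Indeed, for each subalgebra $\mathcal{A}\sub\ell_\infty$, a basic $\omega$-sentence says that there are points $x_n$ for which $f\mapsto\langle f(x_n)\rangle$ is a bijection from $C(K)$ onto $\mathcal{A}$. Thus every separable compact space is determined up to homeomorphism by one such sentence.
\end{remark}

\section{Conditions on open, closed, and Borel sets}\label{section:borel}

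To handle sets, we will keep $\psi_p$ equal to $\Phi$ on the whole of $Y$. On $Z$, a set with the Baire property is clopen up to a nowhere dense error, and this error will be absorbed into $c$.

Throughout this section we assume the Continuum Hypothesis and put $\Gamma=\lambda=\omega_1$, $\M_\alpha=\M(\alpha)$, and $I=I_m$. Let $G_\alpha$ be the group of automorphisms of $\M$ which map $\M_\alpha$ onto itself and fix each element of $\M(\omega_1\sm\alpha)$. If $\alpha<\beta$, then $G_\alpha\sub G_\beta$, since $\M_\beta$ is completely generated by $\M_\alpha$ and $\M(\beta\sm\alpha)$.

\begin{lemma}\label{lemma:recursion}
There are $h^\alpha_n\in G_\alpha$ and $d^\alpha\in I\cap\B_\alpha$, for $\alpha<\omega_1$ and $n\in\omega$, such that:
\begin{enumerate}[label=(\roman*)]
\item if $\alpha<\beta$, then for almost all $n$ we have $d^\alpha_n\le d^\beta_n$, and $h^\beta_n$ coincides with $h^\alpha_n$ both on $\M_\alpha$ and on all elements of $\M$ below $d^\alpha_n$;
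\item each member of $I$ is contained in some $d^\alpha$;
\item $h^{\alpha+1}_n(d^{\alpha+1}_n)\ge e_\alpha$ for all $\alpha$ and $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $|\B|=\frakc=\omega_1$, we can write $I=\{u^\alpha\colon\alpha<\omega_1\}$, possibly with repetitions, so that $u^\alpha\in\B_\alpha$. Start with $h^0_n=\mathrm{id}$ and $d^0=\emptyset$. Note that for a fixed $n$ the relation between $\alpha$ and $\beta$ described in (i) is transitive.

Suppose that $h^\alpha$ and $d^\alpha$ are defined. Represent $d^\alpha_n$ by a set $D_n\sub[0,1]^{\omega_1}$ depending on the coordinates below $\alpha$. Let $\varphi_n$ be an increasing piecewise linear homeomorphism of $[0,1]$ with $\varphi_n(2^{-n-1})=1/2$. Consider the bijection of $[0,1]^{\omega_1}$ which fixes the points of $D_n$ and, outside $D_n$, applies $\varphi_n$ to the coordinate $\alpha$. This bijection and its inverse preserve measurable sets and null sets, so taking images gives an automorphism $g_n\in G_{\alpha+1}$. It is the identity on $\M_\alpha$ and below $d^\alpha_n$. If $w_n$ is the class of $\{t\colon t_\alpha\le2^{-n-1}\}$, then $g_n(d^\alpha_n\vee w_n)=d^\alpha_n\vee e_\alpha$. Put
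\[h^{\alpha+1}_n=h^\alpha_n\circ g_n,\qquad d^{\alpha+1}_n=d^\alpha_n\vee u^\alpha_n\vee w_n.\]
Then $d^{\alpha+1}\in I\cap\B_{\alpha+1}$ and (i) is preserved. The term $u^\alpha_n$ takes care of (ii), and (iii) holds since $h^\alpha_n(e_\alpha)=e_\alpha$.

For limit $\delta$, take an increasing cofinal sequence $\langle\alpha_k\rangle$ in $\delta$. Choose $n_0<n_1<\ldots$ so that, for $n\ge n_k$, the relation in (i) holds at $n$ between $\alpha_j$ and $\alpha_k$ for all $j<k$, and $(n+1)m(d^{\alpha_k}_n)<1/(k+1)$. Put $h^\delta_n=h^{\alpha_k}_n$ and $d^\delta_n=d^{\alpha_k}_n$ for $n_k\le n<n_{k+1}$. For $n<n_0$ use $\mathrm{id}$ and $0$. Then $d^\delta\in I\cap\B_\delta$, and (i) follows by transitivity.
\end{proof}

These automorphisms form a coherent system. Let $\Phi$, $J$, $L$, $K$ be as in Section \ref{section:coherent}. If $b\sub d^\beta$ is clopen and $b\in\B_\gamma$ with $\gamma>\beta$, then (i) gives $\Phi[b^*]=h^\gamma(b)^*=h^\beta(b)^*$. Hence
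\begin{equation}\label{eq:trivial}
\Phi=h^\beta\quad\text{at all points of }(d^\beta)^*.
\end{equation}

\begin{lemma}\label{lemma:cover}
For every nowhere dense set $N\sub Z$ there is a matching pair $(d,d')$ with $N\sub d\cap d'$.
\end{lemma}
\begin{proof}
Matching pairs are closed under coordinatewise unions, so it is enough to cover $N$ by a member of $I$ and by a member of $J$. For each $n$ there is a decreasing sequence $\langle a_{n,k}\colon k\in\omega\rangle$ in $\M$ with infimum $0$ whose terms, viewed as clopen subsets of $Z_n$, contain $N\cap Z_n$. Take $\alpha$ such that all $a_{n,k}$ belong to $\M_\alpha$. The elements $(h^\alpha_n)^{-1}(a_{n,k})$ also decrease to $0$. So we can choose $b_n=a_{n,k_n}$ such that both $b_n$ and $(h^\alpha_n)^{-1}(b_n)$ have $m$-measure less than $2^{-n}$. Then $N\sub b$ and $b\in I\cap J$.
\end{proof}

\thmborel
\begin{proof}
The spaces $K$ and $L$ just defined have weight $\omega_1$, and by Lemma \ref{lemma:negative} the space $L$ has neither property.

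\medskip
\textit{Step 1: $K$ has both properties.} We verify $(\star)$. Write $\sigma_n=\sigma'_n+\sigma''_n$, where $\sigma'_n$ is absolutely continuous and $\sigma''_n$ is singular with respect to the copy $m_n$ of $m$ on $Z_n$. All the measures $\sigma''_n$ are concentrated on one nowhere dense subset of $Z$, and hence, by Lemma \ref{lemma:cover}, on some $d'\in J$. The densities of the measures $\sigma'_n$, viewed as elements of $L_1(m)$, depend only on the coordinates below some $\alpha<\omega_1$. Let $e\in\B$ be the constant sequence with value $e_\alpha$. By independence, $\sigma'_n(e)=\|\sigma'_n\|/2$ for all $n$. By (iii), $e\sub h^{\alpha+1}(d^{\alpha+1})\in J$. Thus $d'\cup e$ witnesses $(\star)$.

\medskip
\textit{Step 2: the partial isomorphisms.} Call a position $p=(\alpha,c,h)$ \textit{exact} if $h=\Phi$ on $c^*$, that is, if $\psi_p=\Phi$ on $Y$. The position $(0,\emptyset,h^0)$ is exact. For an exact $p$ put $O=Z\sm c$ and $O'=Z\sm h(c)$. Let $\tilde\pi_p$ be the restriction of $\pi_p$ to the following objects of $L$:
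\begin{itemize}
\item the functions in $C_\alpha\cap C(L)$;
\item the points outside $O$;
\item the measures $\nu$ of countable Maharam type with $|\nu|(O)=0$;
\item the sets $A$ with the Baire property such that $A\cap O=b\cap O$ for some $b\in\B_\alpha$.
\end{itemize}
Its range has the same description with $K$ and $O'$ in place of $L$ and $O$.

If $p'$ is an exact extension of $p$, then $\tilde\pi_{p'}$ extends $\tilde\pi_p$. Indeed, the domain can only grow, and functions are covered by Lemma \ref{lemma:transport}(4). The maps $\psi_{p'}$ and $\psi_p$ coincide on $c$ and on $Y$, hence on $L\sm O$. For $b\in\B_\alpha$, both of them map $b\cap O$ onto $h(b)\cap O'$. So they move each of the listed points, measures, and sets in the same way.

\medskip
\textit{Step 3: extending.} Fix an exact position $p=(\alpha,c,h)$ and countably many objects of each of the two spaces. For each given set $A$, choose $b_A\in\B$ such that $(A\triangle b_A)\cap Z$ is nowhere dense. For each given measure $\nu$ and each $n$, the measure $|\nu|\rstr Z_n$ is singular with respect to $m_n$. Otherwise the two would be equivalent on a set of positive measure, and some non-zero principal ideal of $\M$ would be separable. Countable unions of nowhere dense subsets of $Z$ are nowhere dense. Hence there is a nowhere dense Borel set $N\sub Z$ which contains all the sets $(A\triangle b_A)\cap Z$ and all the given points lying in $Z$, and satisfies $|\nu|(Z\sm N)=0$ for all the given measures.

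By Lemma \ref{lemma:cover}, there is a matching pair $(d,d')$ with $N\sub d\cap d'$. Choose $\beta\ge\alpha$ so large that $d$ and all $b_A$ belong to $\B_\beta$, all the given functions belong to $C_\beta$, and $d^*\sub(d^\beta)^*$. The last requirement can be met by (i) and (ii). Let $p'=(\beta,c',h')$ be given by Lemma \ref{lemma:extension}. On $c^*$ we have $h'=h=\Phi$, and on $d^*\sm c$ we have $h'=h^\beta=\Phi$ by \eqref{eq:trivial}. So $p'$ is exact. Since $N\sub c'\cap h'(c')$, the given objects of $L$ belong to the domain of $\tilde\pi_{p'}$ and those of $K$ to its range. Lemma \ref{lemma:karp} finishes the proof.
\end{proof}

We do not know whether the set-theoretic assumption is needed.

\begin{question}
Does the conclusion of Theorem \ref{theorem:borel} hold in ZFC, without the restriction on the weight?
\end{question}

\section{Characterizations in stronger languages}\label{section:positive}

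\subsection{Transfinite sequences}

The positive part of the next theorem is an instance of the usual ultrafilter argument for strongly compact cardinals (cf. \cite{EM02}).

\thmindependence
\begin{proof}
Statement (1) implies (2). If $V=L$, then $\square(\lambda)$ holds for every successor cardinal $\lambda\ge\omega_2$ by Jensen's theorem \cite{Jen72}. So (2) fails by Theorem \ref{theorem:basic}.

Let $\kappa$ be strongly compact. We claim that a Banach space $E$ is not Grothendieck if and only if there are $\eps>0$ and vectors $x_j$ ($j\in\omega$) of norm at most $1$ with the following property:
\begin{itemize}
\item[$(\dagger)$] for all vectors $x_\xi$ ($\omega\le\xi<\kappa$) there are reals $r_{n,\xi}$ ($n\in\omega$, $\xi<\kappa$) such that $\lim_nr_{n,\xi}=0$ for each $\xi$, $r_{n,j}\ge\eps$ for $n\le j<\omega$, and $\big|\sum_\xi t_\xi r_{n,\xi}\big|\le\big\|\sum_\xi t_\xi x_\xi\big\|$ for each $n$ and each finitely supported real family $\langle t_\xi\rangle$.
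\end{itemize}
Writing the quantifiers over reals as disjunctions and conjunctions turns this condition into a linear $\kappa$-sentence, so the claim gives (1).

If $E$ is not Grothendieck, then there are a weak* null sequence $\langle\varphi_n\rangle$ in the unit ball of $E^*$, an element $x^{**}$ of the unit ball of $E^{**}$, and $\eps>0$ with $x^{**}(\varphi_n)>\eps$ for all $n$. Goldstine's theorem gives vectors $x_j$ of norm at most $1$ with $\varphi_n(x_j)>\eps$ for $n\le j$. The numbers $r_{n,\xi}=\varphi_n(x_\xi)$ witness $(\dagger)$.

Conversely, assume $(\dagger)$. For every $s\in[E]^{<\kappa}$ it yields linear functionals $\varphi^s_n$ of norm at most $1$ on the span of $s\cup\{x_j\colon j\in\omega\}$, which converge pointwise to $0$ and satisfy $\varphi^s_n(x_j)\ge\eps$ for $n\le j$. Take a $\kappa$-complete ultrafilter $\mathcal{U}$ on $[E]^{<\kappa}$ containing $\{s\colon x\in s\}$ for each $x\in E$. As $\frakc<\kappa$, for each $x\in E$ the map $s\mapsto\langle\varphi^s_n(x)\colon n\in\omega\rangle$ is constant on a member of $\mathcal{U}$. Denote its value there by $\langle\varphi_n(x)\colon n\in\omega\rangle$. Then $\langle\varphi_n\rangle$ is a weak* null sequence in $E^*$. Any weak* cluster point $x^{**}$ of $\langle x_j\rangle$ satisfies $x^{**}(\varphi_n)\ge\eps$ for all $n$, so this sequence is not weakly null.
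\end{proof}

\subsection{Families of open sets}

The following criterion is obtained by the duality method of Kelley \cite{Kel59}. By a \textit{binary cover} of $K$ we mean a pair $(V,W)$ of open sets with $V\cup W=K$.

\begin{theorem}\label{theorem:kelley}
A compact space $K$ fails the Grothendieck property if and only if there exist pairwise disjoint non-empty closed sets $E_0,F_0,E_1,F_1,\ldots$ and, for every binary cover $(V,W)$, a sequence of reals $\eps_n(V,W)\to0$, such that the following holds. For each $n$ and each finite list $(V_j,W_j)$, $j<k$, of binary covers, possibly with repetitions, there are $x\in E_n$ and $y\in F_n$ with
\[\big|\{j\colon x\in V_j\}\big|+\big|\{j\colon y\in W_j\}\big|\ \ge\ \sum_{j<k}\big(1-\eps_n(V_j,W_j)\big).\]
\end{theorem}
\begin{proof}
Suppose that $K$ fails the Grothendieck property, and take a weak* null sequence $\langle\nu_n\rangle$ of measures with no weakly null subsequence. We disjointify it as in \cite[Section 3.2]{KSZ23}. By the subsequence splitting lemma \cite[Section 5.2]{AK06}, after passing to a subsequence there are pairwise disjoint Borel sets $A_n$ such that the measures $\nu_n\rstr(K\sm A_n)$ converge weakly. The measures $\nu_n\rstr A_n$ then converge weak*, and the lower limit of their norms is positive. So the differences $\eta_n=\nu_{2n}\rstr A_{2n}-\nu_{2n+1}\rstr A_{2n+1}$ are weak* null, concentrated on pairwise disjoint sets, and eventually bounded away from $0$ in norm. In particular $\|\eta_n^+\|-\|\eta_n^-\|\to0$. Discard finitely many terms, restrict $\eta_n^+$ and $\eta_n^-$ to compact subsets of the two parts of a Hahn decomposition of $A_{2n}\cup A_{2n+1}$ with errors tending to $0$, and normalize. We obtain pairwise disjoint closed sets $E_n,F_n$ and probability measures $\sigma_n$ on $E_n$ and $\rho_n$ on $F_n$ with $\sigma_n-\rho_n\to0$ weak*.

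Put $\eps_n(V,W)=\max\{0,1-\sigma_n(V)-\rho_n(W)\}$. If $f\colon K\to[0,1]$ is continuous, equal to $0$ off $V$ and to $1$ off $W$, then
\[\sigma_n(V)+\rho_n(W)\ge\sigma_n(f)+\rho_n(1-f)\to1,\]
so $\eps_n(V,W)\to0$. The required points $x$ and $y$ exist by averaging with respect to $\sigma_n$ and $\rho_n$.

Conversely, assume the condition and fix $n$. For finitely many binary covers $(V_j,W_j)$, consider the functions
\[u_j(x,y)=\chi_{V_j}(x)+\chi_{W_j}(y)-1+\eps_n(V_j,W_j)\]
on $E_n\times F_n$. Each of them takes finitely many values. Every rational convex combination of them has a non-negative maximum, and hence so does every convex combination. By the minimax theorem, some finitely supported probability on $E_n\times F_n$ gives every $u_j$ a non-negative integral. Taking marginals and using weak* compactness, we get probability measures $\sigma_n$ on $E_n$ and $\rho_n$ on $F_n$ such that
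\[\sigma_n(\ol{V})+\rho_n(\ol{W})\ge1-\eps_n(V,W)\]
for all binary covers.

Let $f\colon K\to[0,1]$ be continuous and $k\ge1$. Apply this inequality to $V_i=\{f>(i-1)/k\}$ and $W_i=\{f<i/k\}$, for $1\le i\le k$, and sum over $i$. Since $\sum_i\chi_{\ol{V_i}}\le kf+1$ and $\sum_i\chi_{\ol{W_i}}\le k(1-f)+1$, we get $\liminf_n(\sigma_n(f)-\rho_n(f))\ge-2/k$. The same holds for $1-f$, and $k$ is arbitrary, so $\sigma_n-\rho_n\to0$ weak*. The convergence is not weak, because $(\sigma_n-\rho_n)\big(\bigcup_jE_j\big)=1$ for all $n$.
\end{proof}

The only part of this condition which goes beyond an $\omega$-sentence is the existential quantifier over the assignment $(V,W)\mapsto\langle\eps_n(V,W)\rangle$. By Theorem \ref{theorem:borel}, no argument in ZFC can replace it with quantifiers over sequences of Borel sets. Our results leave open some intermediate possibilities.

\begin{question}
Can the Grothendieck property be characterized in ZFC by an $\omega$-sentence if the variables for sets are allowed to range over all subsets of $K$, or over the closed subsets of $K\times K$?
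\end{question}

\begin{thebibliography}{99}

\bibitem{AK06} F. Albiac and N.\,J. Kalton, \textit{Topics in Banach Space Theory}, Springer, New York, 2006.

\bibitem{And61} T. And\^o, \textit{Convergent sequences of finitely additive measures}, Pacific J. Math. 11 (1961), 395--404.

\bibitem{Die73} J. Diestel, \textit{Grothendieck spaces and vector measures}, in: Vector and Operator Valued Measures and Applications, Academic Press, New York, 1973, 97--108.

\bibitem{Die84} J. Diestel, \textit{Sequences and Series in Banach Spaces}, Springer, New York, 1984.

\bibitem{EM02} P.\,C. Eklof and A.\,H. Mekler, \textit{Almost Free Modules: Set-theoretic Methods}, revised edition, North-Holland, Amsterdam, 2002.

\bibitem{FreMT} D.\,H. Fremlin, \textit{Measure Theory}, Vols. 2--4, Torres Fremlin, Colchester, 2001--2003.

\bibitem{Fre84} F.\,J. Freniche, \textit{The Vitali--Hahn--Saks theorem for Boolean algebras with the subsequential interpolation property}, Proc. Amer. Math. Soc. 92 (1984), 362--366.

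\bibitem{FKT92} S. Fuchino, S. Koppelberg, and M. Takahashi, \textit{On $L_{\infty\kappa}$-free Boolean algebras}, Ann. Pure Appl. Logic 55 (1992), 265--284.

\bibitem{GK21} M. Gonz\'alez and T. Kania, \textit{Grothendieck spaces: the landscape and perspectives}, Japan. J. Math. 16 (2021), 247--313.

\bibitem{Gro53} A. Grothendieck, \textit{Sur les applications lin\'eaires faiblement compactes d'espaces du type $C(K)$}, Canad. J. Math. 5 (1953), 129--173.

\bibitem{Hay81} R. Haydon, \textit{A non-reflexive Grothendieck space that does not contain $\ell_\infty$}, Israel J. Math. 40 (1981), 65--73.

\bibitem{Jen72} R.\,B. Jensen, \textit{The fine structure of the constructible hierarchy}, Ann. Math. Logic 4 (1972), 229--308.

\bibitem{KSZ23} J. K\k{a}kol, D. Sobota, and L. Zdomskyy, \textit{Grothendieck $C(K)$-spaces and the Josefson--Nissenzweig theorem}, Fund. Math. 263 (2023), 105--131; arXiv:2207.13990.

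\bibitem{Kar65} C. Karp, \textit{Finite-quantifier equivalence}, in: The Theory of Models, North-Holland, Amsterdam, 1965, 407--412.

\bibitem{Kel59} J.\,L. Kelley, \textit{Measures on Boolean algebras}, Pacific J. Math. 9 (1959), 1165--1177.

\bibitem{LL18} C. Lambie-Hanson and P. L\"ucke, \textit{Squares, ascent paths, and chain conditions}, J. Symb. Log. 83 (2018), 1512--1538; arXiv:1709.04537.

\bibitem{MS24} W. Marciszewski and D. Sobota, \textit{The Josefson--Nissenzweig theorem and filters on $\omega$}, Arch. Math. Logic 63 (2024), 773--812.

\bibitem{Ple05} G. Plebanek, \textit{On Grothendieck spaces}, unpublished note, 2005.

\bibitem{Sch82} W. Schachermayer, \textit{On some classical measure-theoretic theorems for non-sigma-complete Boolean algebras}, Dissertationes Math. 214 (1982).

\bibitem{See68} G.\,L. Seever, \textit{Measures on $F$-spaces}, Trans. Amer. Math. Soc. 133 (1968), 267--280.

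\bibitem{SZ25} D. Sobota and T. \.Zuchowski, \textit{The Nikodym and Grothendieck properties of Boolean algebras and rings related to ideals}, arXiv:2510.19744.

\end{thebibliography}

\end{document}
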